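\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Exponentially Accurate Translation between Hamiltonian Operators and Functional Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local polynomial terms in the action remove the discretization errors of the functional integral for interacting lattice bosons to all orders in the time step $\epsilon$. They are fixed uniquely by the short--time expansion of the evolution operator, and the leading term contains the known shift of the chemical potential. We prove that this action, truncated at a suitable order and integrated over a bounded range of fields, gives the pressure with an error of at most $C\exp(-c/\sqrt{\epsilon})$. The bound is uniform in the volume and down to zero temperature. It holds at arbitrary coupling and in every phase.
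\end{abstract}
\maketitle

\section{Introduction}

The functional integral of a manybody system is constructed at a finite time step, while the questions asked of it usually concern infinite volume and low temperature. A translation from the Hamiltonian to the action should therefore come with an error that stays small in these limits. Expanding a single time step does not settle this, since the step is far from the identity once the volume is large.

For bosons on a lattice of $V$ sites we consider
\begin{equation}\label{H}
{\cal H}=\sum_{i,j}(h_{ij}-\mu\delta_{ij})a_i^\dag a_j
+\frac12\sum_{i,j}v_{ij}a_i^\dag a_j^\dag a_ja_i
-\sum_j(J_j^*a_j+J_ja_j^\dag),
\end{equation}
with Hermitian $h$, real symmetric $v$, and a source $J$ for the order parameter. We assume that every site is coupled to fewer than $z$ others, that all parameters are bounded in modulus by $\lambda_0$, and that
\begin{equation}\label{stab}
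v_{jj}-4\sum_{i\ne j}\max(-v_{ij},0)\ge v_0>0 .
\end{equation}
This covers the Bose--Hubbard model in any dimension, as well as finite--range potentials with a repulsive core and a repulsive or weakly attractive tail. (${\cal H}$ is then bounded below on states with finitely many particles, and we take its Friedrichs extension.) The free energy per site, or negative pressure, is $f=-(\beta V)^{-1}\ln\Tr e^{-\beta{\cal H}}$. We fix any $\beta_0>0$ and allow all $\beta\ge\beta_0$. The letters $c$, $C$, $M_0$ denote positive constants which depend only on $z,\lambda_0,v_0,\beta_0$ and may change from line to line.

Gollisch and Wetterich \cite{GW} derived an action from a symmetric ordering of location and momentum operators. They found that the chemical potential enters as $\mu+\Omega$, where, in lattice notation,
\begin{equation}\label{Omega}
\Omega_j=\frac12\Big(v_{jj}+\sum_i v_{ij}\Big).
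\end{equation}
They estimated the remainder for $N$ time slices by power counting as ${\cal O}(1/N^2)$.

In this work, we extend their prescription to all orders and bound its error. With $\epsilon=\beta/(2N)$ and $x_{N+1}\equiv x_1$, we define
\begin{align}
Z_N&=\int_{-R}^{R}\prod_{l=1}^N\prod_j\frac{dx_{l,j}\,dp_{l,j}}{2\pi}\;e^{-{\cal S}},\label{ZN}\\
{\cal S}&=\sum_{l=1}^N\Big[-ip_l\cdot(x_{l+1}-x_l)+s_k(x_{l+1},p_l)+s_k^*(x_l,p_l)\Big],
\qquad s_k=\sum_{r=0}^{k-1}\epsilon^{r+1}H_r .\label{S}
\end{align}
The $H_r$ are local polynomials of degree at most $2r+4$, given by the recursion (\ref{rec}) below. Their coefficients do not depend on $\beta$, $\epsilon$ or $R$. We will see that $Z_N>0$, and we put $f_N=-(\beta V)^{-1}\ln Z_N$.

Our result is the following. \emph{Let $k\ge1$ and $M\ge\max(4k,M_0)$ be integers with $\epsilon M^2\le c$, and let $R=4\sqrt M$. Then, for all $V$ and all $\beta=2N\epsilon\ge\beta_0$,}
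\begin{equation}\label{main}
|f_N-f|\le\frac{C}{\epsilon}\Big[2^{-M}+(C\epsilon M^2)^{k+1}\Big].
\end{equation}
For fixed $k$ and small $\epsilon$, the choice $M=\lceil(k+1)\log_2(1/\epsilon)\rceil$ gives an error ${\cal O}(\epsilon^k\ln^{2k+2}(1/\epsilon))$. The choice $M=\lfloor c_1/\sqrt\epsilon\rfloor$, $k=\lfloor M/4\rfloor$, with $c_1$ so small that $C\epsilon M^2\le1/16$, gives
\begin{equation}\label{exp}
|f_N-f|\le C\exp(-c/\sqrt\epsilon).
\end{equation}

The dependence of phase space integrals on their discretization was analyzed by Berezin \cite{Berezin}, and a rigorous continuous--time construction is due to Daubechies and Klauder \cite{DK}. The examples of Wilson and Galitski \cite{WG} renewed the discussion of the correct ordering \cite{Kordas,Rancon}, for which Urba\'nski has recently given a general argument \cite{Urbanski}. For lattice bosons, Balaban, Feldman, Kn\"orrer, and Trubowitz proved convergence of a discretization with a field cutoff \cite{BFKT1} and studied the limit $\epsilon\to0$ at weak coupling by renormalization group methods \cite{BFKT2}. Salmhofer proved convergence for several discrete actions on a finite lattice \cite{Salmhofer}. These works identify the limit of vanishing time step. Our concern is how fast it can be approached in a macroscopic system.

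The idea of improving an action order by order is that of Symanzik \cite{Symanzik} and, for path integrals, of Makri and Miller \cite{MM}. The closest construction is by Bala\v z, Bogojevi\'c, and collaborators \cite{Balaz}, who obtain actions of arbitrary order for Hamiltonians of the form $\hat p^2/2+U(\hat x)$. Our recursion is the phase space analogue of theirs, and choosing the order as a function of the step is familiar from numerical integration \cite{BG}. What is new here is the bound (\ref{main}). We know of no earlier proof that a functional integral for interacting bosons attains arbitrary order, or an error smaller than every power of $\epsilon$, uniformly in volume and temperature.

\section{Functional integral in quantum mechanics}

We write $a_j=(\hat x_j+i\hat p_j)/\sqrt2$ and associate to a function $F(x,p)$ the operator with $\langle x|\Op(F)|p\rangle=F(x,p)\langle x|p\rangle$. For polynomials this places every $\hat x$ to the left of every $\hat p$. Products obey $\Op(F)\Op(F')=\Op(F\star F')$, where, in multi--index notation,
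\begin{equation}\label{star}
F\star F'=F(x,p-i\partial_x)F'=\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_p^\alpha F\,\partial_x^\alpha F' .
\end{equation}
With $\varphi_j=(x_j+ip_j)/\sqrt2$ one has $|\varphi|^2\star|\varphi|^2=|\varphi|^4-ixp-\frac12$. It follows that ${\cal H}=\Op(H_0)$ with
\begin{align}
H_0={}&\sum_{i,j}\big[h_{ij}-(\mu+\Omega_j)\delta_{ij}\big]\varphi_i^*\varphi_j
+\frac12\sum_{i,j}v_{ij}|\varphi_i|^2|\varphi_j|^2-\sum_j(J_j^*\varphi_j+J_j\varphi_j^*)\nonumber\\
&-\frac i2\sum_jv_{jj}x_jp_j-\frac12\sum_j(h_{jj}-\mu)+\frac18\sum_{i,j}v_{ij}.\label{H0}
\end{align}
Up to a constant, the real part gives the action of Ref.~\cite{GW}, with slices of length $2\epsilon$. The imaginary part multiplies the kinetic term in (\ref{S}) by $1+\epsilon v_{jj}/2$.

The higher terms are defined by requiring $\Op(e^{-s})=e^{-t{\cal H}}$ as formal power series in $t$. The unique solution with $s(0)=0$ is
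\begin{equation}\label{log}
s(t)=\sum_{r\ge0}t^{r+1}H_r=-\ln U(t),\qquad U(t)=\sum_{r\ge0}\frac{(-t)^r}{r!}H_0^{\star r}.
\end{equation}
From $\partial_tU=-H_0\star U$ we obtain
\begin{equation}\label{rec}
\partial_ts=\sum_{|\alpha|\le4}\frac{(-i)^{|\alpha|}}{\alpha!}\,(\partial_p^\alpha H_0)\;e^{s}\partial_x^\alpha e^{-s}.
\end{equation}
The coefficient of $t^r$ expresses $(r+1)H_r$ through $H_0,\dots,H_{r-1}$. A term with $n\le|\alpha|$ factors from $s$ has, by induction, degree at most $4+2r+2n-2|\alpha|\le2r+4$.

Let $\chi$ be the indicator function of $[-R,R]$, and let $s_k(t)$ be the series (\ref{log}) truncated after order $t^k$. The Hilbert--Schmidt operator
\begin{equation}
A=\Op\Big(e^{-s_k(\epsilon)}\prod_j\chi(x_j)\chi(p_j)\Big)
\end{equation}
is nonzero. Inserting location and momentum eigenstates shows that
\begin{equation}\label{norm}
Z_N=\Tr(AA^\dag)^N\equiv\|A\|^{2N},\qquad f_N=-\frac{\ln\|A\|}{\epsilon V}.
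\end{equation}
Throughout, $\|\cdot\|$ is this Schatten norm of index $2N$. It is multiplicative on tensor products, is at most the Hilbert--Schmidt norm, and does not increase when an operator is multiplied by a contraction. The operator norm is written $\|\cdot\|_\infty$. We take $M_0\ge4$ and choose $c\le\beta_0$ in the condition $\epsilon M^2\le c$, so that $2N\ge M^2$.

We next show, for a single oscillator, that a bound on the fields can be traded for a bound on the occupation number. Let $\pi_K$ project on $a^\dag a\le K$, and put $\chi_x=\chi(\hat x)$, $\chi_p=\chi(\hat p)$ and $G_{\alpha\sigma}=\chi_x\hat x^\alpha\hat p^\sigma\chi_p$. Since $G_{00}$ is a contraction, $\|G_{00}\|^{2N}\le\Tr G_{00}G_{00}^\dag=2R^2/\pi\le2^{2N}$. With $d=\alpha+\sigma$, this gives
\begin{equation}\label{G}
\|G_{\alpha\sigma}\|\le2R^d .
\end{equation}
Using normalized coherent states $|\zeta\rangle$, we define the contractions
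\begin{equation}
\psi_0=\int_{|\zeta|^2\le400M}\frac{d^2\zeta}{\pi}\,|\zeta\rangle\langle\zeta|,\qquad\psi=\pi_{1000M}\,\psi_0 .
\end{equation}
We claim that for $d\le M$, and with $\delta=4\cdot2^{-M}\le\frac14$,
\begin{subequations}\label{one}
\begin{align}
\|G_{\alpha\sigma}-\chi_x\hat x^\alpha\hat p^\sigma\psi\chi_p\|&\le\delta R^d,\label{onea}\\
\|\pi_M(G_{\alpha\sigma}-\hat x^\alpha\hat p^\sigma)\pi_M\|&\le\delta R^d.\label{oneb}
\end{align}
\end{subequations}
Both estimates use the elementary bound
\begin{equation}\label{ladder}
\|\hat x^\alpha\hat p^\sigma\pi_K\|_\infty\le[2(K+d)]^{d/2}.
\end{equation}

For (\ref{onea}) we split $1-\psi=(1-\psi_0)+(1-\pi_{1000M})\psi_0$. Put $\zeta=(\xi+i\eta)/\sqrt2$. Up to a constant phase, $\langle x|\zeta\rangle=\pi^{-1/4}e^{-(x-\xi)^2/2+i\eta x}$, and $|\langle\zeta|p\rangle|=\pi^{-1/4}e^{-(p-\eta)^2/2}$. Cauchy's estimate on a circle of radius $R$, together with $\sigma!\le R^{2\sigma}$, gives for $|x|,|p|\le R$
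\begin{equation}
\big|x^\alpha\partial_x^\sigma\langle x|\zeta\rangle\langle\zeta|p\rangle\big|
\le R^d\,e^{-(\xi^2+\eta^2)/2+2R(|\xi|+|\eta|)+R^2/2}
\le R^d\,e^{-|\zeta|^2/2+136M}.
\end{equation}
After integration over $|\zeta|^2>400M$, the first part has Hilbert--Schmidt norm at most $4Re^{-64M}R^d$. For the second part, $\psi_0$ is diagonal in the number basis, with entries
\begin{equation}
\int_0^{400M}\!du\;e^{-u}\frac{u^n}{n!}\le e^{-n}\int_0^{400M}\!du\;e^{(e-1)u}\le e^{800M-n}.
\end{equation}
By (\ref{ladder}), the vector $\hat x^\alpha\hat p^\sigma|n\rangle$ has length at most $R^de^{(n+M)/16}$. The sum over $n>1000M$ is therefore at most $e^{-100M}R^d$, and (\ref{onea}) follows.

For (\ref{oneb}), eq.~(\ref{ladder}) gives $\|\hat x^\alpha\pi_M\|_\infty\le R^\alpha$ and $\|\hat x^M\pi_M\|_\infty\le(R/2)^M$. Hence
\begin{equation}
\|\hat x^\alpha(1-\chi_x)\pi_M\|_\infty\le R^{\alpha-M}(R/2)^M=2^{-M}R^\alpha ,
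\end{equation}
and likewise for $\hat p$. Removing $\chi_x$ and $\chi_p$ in turn costs at most $2\cdot2^{-M}R^d$ in operator norm. The passage to $\|\cdot\|$ costs a factor $(M+1)^{1/2N}\le2$, which proves the claim. We note the consequence
\begin{equation}\label{low}
\|G_{00}\|\ge\|\pi_MG_{00}\pi_M\|\ge1-\delta\ge\tfrac34 .
\end{equation}

\section{A simple test}

The first correction can be checked by hand for ${\cal H}=ma^\dag a+\frac\lambda2a^\dag a^\dag aa$. (This section is not needed for the proof.) With $\nu=|\varphi|^2$ and $\omega=m-\lambda+\lambda\nu$, eqs.~(\ref{H0}) and (\ref{rec}) yield
\begin{align}
H_0&=(m-\lambda)\nu+\frac\lambda2\nu^2-\frac{i\lambda}2xp-\frac m2+\frac\lambda8,\\
H_1&=\frac i2\Big(\omega^2-\frac74\lambda^2\Big)xp+\lambda\omega\nu+\frac{\omega^2}4+\frac{\lambda^2}4x^2p^2-\frac{3\lambda^2}{16}.
\end{align}
For $\lambda=0$ this agrees with the closed solution of (\ref{rec}),
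\begin{equation}
s=\tfrac12\ln\cosh mt-\tfrac12mt+\nu\tanh mt+i(1-1/\cosh mt)\,xp .
\end{equation}

For $\lambda\ne0$ we use the exact relation $\langle0|e^{-\epsilon{\cal H}}|0\rangle=1$ and compare Taylor coefficients in $\epsilon$, without the bound on the fields. The vacuum expectation value of $\Op(F)$ follows from Wick's rule with $\langle x^2\rangle=\langle p^2\rangle=\frac12$ and $\langle xp\rangle=\frac i2$. One finds
\begin{equation}
\langle H_0\rangle=0,\qquad\langle H_0^2\rangle=-\frac{\lambda^2}8,\qquad\langle H_1\rangle=-\frac{\lambda^2}{16}.
\end{equation}
Thus $H_0$ alone leaves an error $-\lambda^2\epsilon^2/16$ in one step, and $H_1$ cancels it.

The action of Ref.~\cite{GW} corresponds to the real function $H'=H_0+i\lambda xp/2+\lambda/4$. Here $\langle H'\rangle=0$, $\langle H'^2\rangle=-m\lambda/2-\lambda^2/8$ and $\langle0|\Op(H')\Op(H')^\dag|0\rangle=\lambda^2/8$. For $A'=\Op(e^{-\epsilon H'})$ we obtain
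\begin{equation}
\langle0|A'A'^\dag|0\rangle=1-\tfrac12m\lambda\epsilon^2+\dots
\end{equation}
The remainder of one slice is therefore of second order, rather than of third order as estimated there. This does not affect the value of $\Omega$, but it shows that the shift alone does not remove the $\epsilon^2$--terms.

\section{Functional integral for interacting bosons}

We now prove (\ref{main}). By (\ref{norm}), it suffices to control the norm of a single time step, and a single step has a convergent cluster expansion whatever the temperature. Expansions of short--time operators and their use in Schatten norms go back to Refs.~\cite{Hastings,Molnar}, where the terms of the Hamiltonian are bounded. We combine this idea with the induction over sites known from polymer models \cite{polymer}, which we apply directly to the norms.

\subsection{Cluster sums}

A bond $b$ is a single site or a pair of coupled sites. We write ${\cal H}=\sum_b{\cal H}_b$ with Hermitian ${\cal H}_b=\Op(H_{0,b})$. For a set $B$ of bonds, $\bar B$ is the set of their sites, and a subscript $B$ means that only these bonds are kept in ${\cal H}$. A cluster $\gamma$ is a nonempty set of bonds connected through common sites, so that $|\bar\gamma|\le2|\gamma|$. By walking around a spanning tree, one sees that at most $D^n$ clusters of $n$ bonds contain a given site, where $D=4z^2$. We put $\kappa=1/(80D)$.

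Let $g$ be an operator on one site, and let $w(\gamma)$ be operators on the sites $\bar\gamma$. For a set $X$ of sites, we define $P(X)$ as the sum over all collections of clusters which lie in $X$ and share no site. Each collection contributes the tensor product of its weights $w(\gamma)$, with a factor $g$ on every uncovered site, and $P(\emptyset)=1$. For $j\in X$,
\begin{equation}\label{KS}
P(X)=g\otimes P(X\setminus j)+\sum_{\gamma:\,j\in\bar\gamma\subset X}w(\gamma)\otimes P(X\setminus\bar\gamma).
\end{equation}
If $\|g\|\ge\frac12$ and $\|w(\gamma)\|\le\kappa^{|\gamma|}$, then
\begin{equation}\label{ratio}
\|P(X\setminus j)\|\le4\|P(X)\| .
\end{equation}
Indeed, by induction on $|X|$ we have $\|P(X\setminus\bar\gamma)\|\le16^{|\gamma|}\|P(X\setminus j)\|$. Since $\sum_{n\ge1}(16D\kappa)^n=\frac14$, eq.~(\ref{KS}) gives $\|P(X)\|\ge(\frac12-\frac14)\|P(X\setminus j)\|$. In particular, no $P(X)$ vanishes.

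Now take two sets of data $(g,w)$ and $(g',w')$, both obeying the bound on the weights, with $\|g\|\ge\frac34$ and $\|g-g'\|\le\frac14$. Then (\ref{ratio}) holds along the straight line between them. The derivative of $P(X)$ along this line is a sum of terms $(g'-g)\otimes P(X\setminus j)$ and $(w'-w)(\gamma)\otimes P(X\setminus\bar\gamma)$. Dividing by $\|P(X)\|$ and integrating, we obtain for the whole lattice
\begin{equation}\label{Lip}
\big|\ln\|P'\|-\ln\|P\|\big|\le4V\|g'-g\|+\sum_\gamma16^{|\gamma|}\|w'(\gamma)-w(\gamma)\| .
\end{equation}
The constants in this inequality do not depend on $N$.

The same induction applies if the weights lie in a commutative Banach algebra, with $g=1$ and ordinary products. Dividing (\ref{KS}) by $P(X\setminus j)$ shows that $P(X)/P(X\setminus j)$ differs from $1$ by at most $\frac14$ in norm, so that its inverse has norm at most $\frac43$. The sum of the logarithms of these ratios is $\ln P(X)$, which therefore has norm at most $|X|$.

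Cluster sums arise from any family $W(B,X)$, $X\supset\bar B$, which factorizes over disjoint sets of sites and has $W(\emptyset,\{j\})=g$. By inclusion and exclusion, $W(B,X)$ is the sum $P(X)$, restricted to clusters $\gamma\subset B$, with weights
\begin{equation}\label{w}
w(\gamma)=\sum_{B'\subset\gamma}(-1)^{|\gamma|-|B'|}\,W(B',\bar\gamma).
\end{equation}

\subsection{Size of the action}

The series $U_B$ factorizes over disjoint sets of sites, so $s_B$ is additive. Since $H_r$ is homogeneous of degree $r+1$ in the bond terms, it is a sum over clusters of at most $r+1$ bonds. This is the locality asserted above.

To bound the action, we use the norm $|F|_R=\sum|F_{\alpha\sigma}|R^{|\alpha|+|\sigma|}$ for $F=\sum F_{\alpha\sigma}x^\alpha p^\sigma$. It is submultiplicative under pointwise products. On polynomials of degree at most $R^2$, each of the operations $x_j$ and $p_j-i\partial_{x_j}$ increases this norm by at most a factor $2R$. By (\ref{star}),
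\begin{equation}\label{E}
|H_{0,b}\star F|_R\le E\,|F|_R\qquad(\deg F\le M),
\end{equation}
where $E$ is a constant times $M^2$. We define $t_0$ by $e^{t_0E}=1+\kappa$.

Consider the commutative algebra of polynomials $\sum_{r\le k}t^rF_r$, taken modulo $t^{k+1}$, with norm $\sum_rt_0^r|F_r|_R$. In this algebra the weight (\ref{w}) of the family $U_B$ consists of the terms
\[
\frac{(-t)^r}{r!}\,H_{0,b_1}\star\dots\star H_{0,b_r},\qquad r\le k,
\]
with $\{b_1,\dots,b_r\}=\gamma$. Their degree is at most $4k\le M$, so (\ref{E}) bounds the norm of the weight by $(e^{t_0E}-1)^{|\gamma|}=\kappa^{|\gamma|}$. The estimate for $\ln P$ now gives
\begin{equation}\label{size}
|s_{k,B}(t)|_R\le|\bar B|\qquad\text{for all complex }t\text{ with }|t|\le t_0 .
\end{equation}

\subsection{Comparison with the Hamiltonian}

Let $\Pi_K$ be the product of the $\pi_K$ over all sites under consideration. The operators $\chi_x$, $\chi_p$ and $\psi$ are extended to several sites in the same way. We denote by $f^{(K)}$ the free energy per site of $\Pi_K{\cal H}\Pi_K$ on the range of $\Pi_K$. With $K=1001M$, we define on the sites $X\supset\bar B$
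\begin{equation}
A(t)=\Op\Big(e^{-s_{k,B}(t)}\prod_{j\in X}\chi(x_j)\chi(p_j)\Big),\qquad
T(t)=\Pi_K\exp(-t\,\Pi_K{\cal H}_B\Pi_K).
\end{equation}
We compare two pairs of families,
\begin{subequations}\label{pairs}
\begin{align}
W&=A,&W'&=\chi_x\,T\,\psi\chi_p,\label{pairI}\\
W&=\Pi_MA\Pi_M,&W'&=\Pi_MT\Pi_M.\label{pairII}
\end{align}
\end{subequations}
All four families factorize and are entire in $t$. By (\ref{one}) and (\ref{low}), their one--site factors obey $\|g\|\ge\frac34$ and $\|g-g'\|\le\delta$.

For $|t|\le t_0$, eqs.~(\ref{G}) and (\ref{size}) give $\|A(t)\|\le(2e)^{|X|}$. From (\ref{ladder}) we have $\|\Pi_K{\cal H}_b\Pi_K\|_\infty\le CM^2$, and $(K+1)^{1/2N}\le2$, so that $\|T(t)\|\le2^{|X|}e^{C|B|}$. By Cauchy's estimate, the coefficients of $t^r$ in either pair satisfy
\begin{equation}\label{high}
\|W_r\|,\ \|W'_r\|\le C^{|X|+|B|}\,t_0^{-r}.
\end{equation}

For $r\le k$ these coefficients nearly coincide. By construction, the coefficient of $t^r$ in $e^{-s_{k,B}}$ is $F_r=(-1)^rH_{0,B}^{\star r}/r!$. It has degree at most $M$, and $|F_r|_R\le(E|B|)^r/r!\le2^{|B|}t_0^{-r}$. A product of $r$ factors ${\cal H}_B$ raises each occupation number by at most $4r\le M$. At these orders the projectors $\Pi_K$ can therefore be omitted in $T\psi$ and in $T\Pi_M$. Hence $W'_r$ equals $\chi_x\Op(F_r)\psi\chi_p$ in the first pair and $\Pi_M\Op(F_r)\Pi_M$ in the second. Each monomial of $F_r$ thus contributes a tensor product of the one--site operators compared in (\ref{one}). Together with (\ref{G}), this yields
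\begin{equation}\label{lowr}
\|W_r-W'_r\|\le\big[(2+\delta)^{|X|}-2^{|X|}\big]|F_r|_R\le\delta\,3^{|X|}2^{|B|}\,t_0^{-r}\qquad(r\le k).
\end{equation}

Every term of $W_r$ or $W'_r$ involves at most $r$ bonds, and the alternating sum (\ref{w}) removes every term that misses a bond of $\gamma$. The weights therefore start at order $t^{|\gamma|}$. We set $t=\epsilon$ and $\theta=\epsilon/t_0$, which is a constant times $\epsilon M^2$. With $\delta_r=\delta$ for $r\le k$ and $\delta_r=1$ for $r>k$, eqs.~(\ref{high}) and (\ref{lowr}) give
\begin{equation}
\|w(\gamma)\|,\ \|w'(\gamma)\|\le C^{|\gamma|}\sum_{r\ge|\gamma|}\theta^r,\qquad
\|w(\gamma)-w'(\gamma)\|\le C^{|\gamma|}\sum_{r\ge|\gamma|}\delta_r\theta^r .
\end{equation}
If $\epsilon M^2$ is below a sufficiently small constant, the first bound is at most $\kappa^{|\gamma|}$, and (\ref{Lip}) applies. Summing first over the clusters with $|\gamma|\le r$, we find for both pairs on the whole lattice
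\begin{equation}\label{close}
\big|\ln\|W\|-\ln\|W'\|\big|\le V\Big[4\delta+\sum_{r\ge1}\delta_r(C\theta)^r\Big]\le\epsilon V\Delta ,
\end{equation}
where $\Delta$ stands for the right hand side of (\ref{main}).

In the pair (\ref{pairI}) we have $\|W'\|\le\|T\|=\exp(-\epsilon Vf^{(K)})$. In the pair (\ref{pairII}) we have $\|A\|\ge\|W\|$. Moreover, if $\phi$ runs through an orthonormal eigenbasis of $\Pi_M{\cal H}\Pi_M$ in the range of $\Pi_M$, two applications of Jensen's inequality give
\begin{equation}
\|W'\|^{2N}\ge\sum_\phi\langle\phi|T|\phi\rangle^{2N}\ge\sum_\phi e^{-\beta\langle\phi|{\cal H}|\phi\rangle}=\exp(-\beta Vf^{(M)}).
\end{equation}
With (\ref{norm}) and (\ref{close}), we arrive at
\begin{equation}\label{sandwich}
f^{(1001M)}-\Delta\le f_N\le f^{(M)}+\Delta .
\end{equation}
The stability condition (\ref{stab}) has not been used so far. Eq.~(\ref{sandwich}) holds for any sum of Hermitian bond terms of degree at most four with bounded coefficients.

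\subsection{Large occupation numbers}

It remains to show that
\begin{equation}\label{trunc}
0\le f^{(M)}-f\le C\,2^{-M}\qquad(M\ge M_0).
\end{equation}
Related truncation bounds are known for gapped ground states \cite{Kim} and at high temperature \cite{Tong}. We give a variational argument which is uniform in $\beta\ge\beta_0$.

Restrict every occupation number to at most $L$ or at most $L-1$, with any choice from site to site, where $L\ge M_0$. On this space, the Gibbs state $\rho$ minimizes $\Phi[\rho]=\Tr\rho{\cal H}+\beta^{-1}\Tr\rho\ln\rho$, with minimum $\Phi_0$. Fix a site $j$ whose limit is $L$. Let $Q_n$ project on $a_j^\dag a_j=n$, put $q_n=\Tr\rho Q_n$ and $q_{L+1}=0$, and define
\begin{equation}
\rho'=\frac{(1-Q_n)\rho(1-Q_n)}{1-q_n},\qquad\rho''=\frac{Q_n\rho Q_n}{q_n}.
\end{equation}
The entropy of $\rho$ is at most that of the mixture $(1-q_n)\rho'+q_n\rho''$, and the entropy of mixing is at most $q_n\ln(e/q_n)$. The energies of $\rho$ and of the mixture differ only through the operators $Q_n{\cal H}Q_{n\pm1}$ and their adjoints, whose operator norms are at most $CL$. The Cauchy--Schwarz inequality therefore gives
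\begin{equation}\label{var}
(1-q_n)\big(\Phi[\rho']-\Phi_0\big)+q_n\big(\Phi[\rho'']-\Phi_0\big)
\le\frac{q_n}{\beta_0}\ln\frac e{q_n}+CL\sqrt{q_n}\,\big(\sqrt{q_{n-1}}+\sqrt{q_{n+1}}\big).
\end{equation}
Both terms on the left are nonnegative.

Let $L/2\le n\le L$. Emptying site $j$ in the state $\rho''$ leaves the entropy unchanged. The terms of ${\cal H}$ which change the occupation of this site have zero expectation value before and after. By (\ref{stab}), the energy drops by at least
\begin{equation}
\tfrac12v_{jj}n^2-nL\sum_{i\ne j}\max(-v_{ij},0)-Cn\ge\tfrac12v_0n^2-Cn\ge\tfrac1{16}v_0L^2
\end{equation}
for large enough $M_0$. Hence $\Phi[\rho'']-\Phi_0\ge v_0L^2/16$, and one of the two terms on the right of (\ref{var}) is at least $q_nv_0L^2/32$. In either case,
\begin{equation}
\sqrt{q_n}\le e^{1-cL^2}+\frac CL\big(\sqrt{q_{n-1}}+\sqrt{q_{n+1}}\big).
\end{equation}
The quantities $y_n=\max_{n'\ge n}\sqrt{q_{n'}}\le1$ then obey $y_n\le e^{1-cL^2}+(C/L)y_{n-1}$. Iterating from $n=\lceil L/2\rceil$ to $n=L$, and enlarging $M_0$ if necessary, we obtain
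\begin{equation}
\sqrt{q_L}\le2e^{1-cL^2}+(C/L)^{L/2}\le e^{-2L}.
\end{equation}

For $n=L$, the state $\rho'$ is admissible when the limit at site $j$ is lowered to $L-1$. By (\ref{var}), this lowering raises $\Phi_0$ by at most $CLe^{-2L}$. Treating the sites one after another gives $0\le f^{(L-1)}-f^{(L)}\le CLe^{-2L}$. Since $f^{(L)}$ decreases to $f$ by the min--max principle, the sum over $L>M$ proves (\ref{trunc}). Inserting (\ref{trunc}) into (\ref{sandwich}) completes the proof of (\ref{main}).

\section{Conclusion}

We have continued the translation of Ref.~\cite{GW} to a series of local polynomial actions and proved that, at a finite time step, it reproduces the pressure of interacting lattice bosons with an error smaller than every power of that step. The same step serves for all volumes and all $\beta\ge\beta_0$. The bound therefore carries over to the thermodynamic limit and to the ground state energy, including the condensed phase and the transition points. Since $f$ is concave in $\mu$ and $J$, difference quotients of $f_N$ also give upper and lower bounds on the density and the order parameter.

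The uniqueness we have shown refers to the slicing (\ref{S}) and to the requirement that each step reproduce $e^{-\epsilon{\cal H}}$. Other discretizations have other actions. Our constants depend on the lattice couplings, so the spatial continuum limit is not covered, and neither is a regularization by a sharp cutoff on momenta or Matsubara frequencies. The square root in (\ref{exp}) comes from the requirement that $\epsilon R^4$ be small, and we do not know whether it is optimal.

\end{document}
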